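# Optimal lower bounds for the mean first-passage time on undirected networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly a random walker can reach a given node $j$ of a large sparse network with prescribed degrees. On every undirected network, the mean first-passage times (MFPTs) satisfy $\sum_{i\ne j}d_i/T_{ij}\le d_j$, which turns the known bound on their arithmetic mean into a bound on their harmonic mean. Asymptotically, $d_j$ can be replaced by a smaller capacity $C_j$, computed from the degrees of the neighbors of $j$. We then prove a converse. When $j$ is a hub and the mean degree exceeds two, this inequality and one connectivity condition characterize all possible limiting joint laws of degree and MFPT. The smallest average trapping time on $N$ nodes follows with its exact constant. It is asymptotically $N\langle d\rangle/C_j$ for a stationary start, and $N\langle\sqrt d\rangle^2/C_j$ for a uniform start, with an explicit correction if leaves are present. The second result disproves a published lower bound.

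## 1 Introduction

How the architecture of a network limits the processes running on it is a basic question of network science [1]. For search and diffusive transport, the standard model is a random walk [2], and performance is measured by the mean first-passage time (MFPT) $T_{ij}$ from a source $i$ to a target $j$. Averaging over the source gives the average trapping time (ATT), whose study goes back to Montroll [3]. Sources are usually weighted either uniformly or by the stationary distribution.

Consider a network with $N$ nodes and total degree $K$. For the stationary weighting, Tejedor, Bénichou and Voituriez [4] bounded the ATT below by $K/(2d_j)$. Zhang, Julaiti, Hou, Zhang and Chen [5] obtained $K/d_j-1$ (see also [6]), and deduced the minimal scaling $N^{1-1/(\gamma-1)}$ for the main hub of a scale-free network with exponent $\gamma$. The bound was later extended to weighted networks [7], and an analogue was asserted for the uniform weighting [8]. Certain hierarchical networks reach the minimal scaling [9,10], and prefactors have been calculated or approximated for particular random ensembles [11,12]. These works do not give the best prefactor compatible with a degree distribution, nor do they say which combinations of individual MFPTs can occur.

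In this paper we settle both questions for hubs in sparse networks of mean degree larger than two. We first strengthen the bound of [5] to an inequality for the reciprocals of the MFPTs, and refine it using the neighborhood of the target. We then construct networks, with exactly the prescribed degrees, that realize every limiting behavior allowed by this inequality and by connectivity. The optimal ATT follows for both weightings. For the stationary weighting the target need not be a hub.

## 2 Background on random walks with a trap

Let $G$ be a connected simple graph with $N$ nodes, degrees $d_i$, and total degree $K$. At each step the walker moves to a uniformly chosen neighbor. Fix a trap $j$ with neighbor set $\Gamma$, and write $t_i=T_{ij}$ and $t_j=0$. Sums over nodes omit $j$, and $\sum_{uv}$ runs over edges. The stationary and uniform ATTs are

$$
\langle T_j\rangle_{\rm s}=\frac{1}{K-d_j}\sum_i d_it_i,\qquad
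\langle T_j\rangle_{\rm u}=\frac1{N-1}\sum_i t_i. \tag{1}
$$

Conditioning on the first step gives $\sum_{v\sim i}(t_i-t_v)=d_i$ for $i\neq j$. Multiplying by any function $f$ with $f_j=0$ and summing, we get

$$
\sum_i d_if_i=\sum_{uv}(t_u-t_v)(f_u-f_v). \tag{2}
$$

We write $\mathcal E(f)=\sum_{uv}(f_u-f_v)^2$ for the energy of $f$. Dirichlet's principle [13] states that a potential difference $x$ across a resistor network of effective resistance $\rho$ requires energy at least $x^2/\rho$.

## 3 Lower bounds for MFPT to a given node

### 3.1 Bound from the degree of the trap

Let $\varphi_j=0$, and put $f_i=\varphi_i^2/t_i$ in Eq. (2). An edge $uj$ contributes $\varphi_u^2$. Any other edge contributes $(\varphi_u-\varphi_v)^2-t_ut_v(\varphi_u/t_u-\varphi_v/t_v)^2$. Hence

$$
\sum_i\frac{d_i\varphi_i^2}{t_i}
=\mathcal E(\varphi)-\sum_{uv\not\ni j}t_ut_v\Big(\frac{\varphi_u}{t_u}-\frac{\varphi_v}{t_v}\Big)^2. \tag{3}
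$$

This identity is not new. It is the ground-state representation behind the landscape theory of localization [14,15], with the MFPT as the landscape function. Taking $\varphi_i=1$ for all $i\ne j$ gives

$$
\sum_i\frac{d_i}{t_i}+\sum_{uv\not\ni j}\frac{(t_u-t_v)^2}{t_ut_v}=d_j. \tag{4}
$$

Thus *the stationary harmonic mean of the MFPTs is at least $K/d_j-1$*. The bound of [5] follows, since an arithmetic mean is at least the corresponding harmonic mean.

Equality for the harmonic mean requires $t$ to be constant on each component of $G-j$. By the first-step equation, this happens exactly when $j$ is adjacent to all other nodes and every component of $G-j$ is regular.

For an arbitrary starting distribution $\mu$, Eq. (4) and Cauchy's inequality give

$$
\sum_i\mu_iT_{ij}\ \ge\ \frac1{d_j}\Big(\sum_i\sqrt{\mu_id_i}\Big)^2. \tag{5}
$$

For uniform $\mu$, Ref. [8] asserts instead the bound $\frac{N}{N-1}\frac{K-d_j}{d_j+1}$. Its derivation applies Cauchy's inequality to terms of uncontrolled sign, and the assertion is false.

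To see this, give $j$ two neighbors: the center of a star with $n_1$ nodes, and one node of a clique with $n_2$ nodes. The MFPTs are $2n_1-1$ and $2n_1$ in the star, and $n_2^2-n_2+1$ and $n_2^2$ in the clique. For $n_1\sim n_2^{3/2}$ we find $\langle T_j\rangle_{\rm u}\sim3N$, whereas $K\sim N^{4/3}$ and $\langle T_j\rangle_{\rm s}\sim N^{4/3}$. In particular, the two ATTs need not have the same scaling.

### 3.2 Bound from the neighbors of the trap

Let $\Delta\in\{3,4,\dots,\infty\}$ bound the degrees of all nodes other than $j$. Put $\kappa=(\Delta-2)/(\Delta-1)$, with $\kappa=1$ if $\Delta=\infty$. Define the *capacity* of the trap by

$$
C_j=\sum_{u\in\Gamma}c_u,\qquad c_u=\frac{y_u}{1+y_u},\qquad y_u=\kappa(d_u-1). \tag{6}
$$

Then $C_j<d_j$ and $C_j\le\kappa d_j$. We exclude the star centered at $j$, so that $C_j>0$.

For $u\in\Gamma$, let $r(u,i)$ denote distance in $G-j$, and set

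$$
\psi^u_i=\frac{(\Delta-1)^{-r(u,i)}}{1+y_u},\qquad \psi_i=\max_{u\in\Gamma}\psi_i^u.
$$

If $\Delta=\infty$, this means that $\psi^u$ equals $1/d_u$ at $u$ and vanishes elsewhere.

Suppose first that $\Delta$ is finite. At most $(d_u-1)(\Delta-1)^r$ edges of $G-j$ lead from distance $r$ to distance $r+1$. Therefore

$$
\sum_{vw\not\ni j}(\psi^u_v-\psi^u_w)^2
\le\frac{\kappa^2(d_u-1)}{(1+y_u)^2}\sum_{r\ge0}(\Delta-1)^{-r}
=\frac{y_u}{(1+y_u)^2}.
$$

Similarly, using $d_u-1\le2y_u$ and $\Delta/[(\Delta-1)(\Delta-2)]\le3/2$,

$$
\sum_id_i(\psi_i^u)^2
\le\frac{d_u+\frac32(d_u-1)}{(1+y_u)^2}
\le\frac{1+5y_u}{(1+y_u)^2}\le2.
$$

The final bounds in both displays are immediate when $\Delta=\infty$.

Now take $\varphi_i=1-\psi_i$ in Eq. (3). The edge $uj$ has energy at most $y_u^2/(1+y_u)^2$. On the other edges, $(\psi_v-\psi_w)^2\le\sum_u(\psi^u_v-\psi^u_w)^2$. Adding these contributions gives $\mathcal E(\varphi)\le C_j$, and so

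$$
\sum_i\frac{d_i(1-\psi_i)^2}{t_i}\le C_j,\qquad \sum_id_i\psi_i^2\le2d_j. \tag{7}
$$

By Cauchy's inequality, $\sum_id_it_i\ge[\sum_id_i(1-\psi_i)]^2/C_j$ and $\sum_id_i\psi_i\le\sqrt{2d_j(K-d_j)}$. Thus, whenever $K\ge3d_j$,

$$
\langle T_j\rangle_{\rm s}\ \ge\ \frac{\big(\sqrt{K-d_j}-\sqrt{2d_j}\big)^2}{C_j}. \tag{8}
$$

The choice $\Delta=\infty$ is allowed for every network. It gives $\sum_id_i\psi_i=d_j$ exactly, whence

$$
\langle T_j\rangle_{\rm s}\ \ge\ \frac{(K-2d_j)^2}{(K-d_j)\sum_{u\in\Gamma}(1-1/d_u)}. \tag{9}
$$

For $d_j=o(K)$, Eq. (8) improves the leading term of [5] by the factor $d_j/C_j$. We show next that this factor is optimal.

## 4 Attainable MFPTs on networks with given degrees

For each large $N$, prescribe positive degrees with even sum, a trap $j$, and a set $\Gamma$ of $d_j$ other nodes. We make two assumptions.

- The fraction of nodes of degree $k$ tends to a probability distribution $P(k)$, and $K/N\to\langle d\rangle=\sum_kkP(k)\in(2,\infty)$.
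- With $\Delta$ the supremum of the support of $P$, no node other than $j$ has degree above $\Delta$. This is no restriction for a scale-free distribution.

The first assumption makes the degrees uniformly integrable. In particular, any $o(N)$ nodes have total degree $o(N)$, and $d_j=o(N)$.

A network is *admissible* if it is simple and connected, has the prescribed degrees, and has $\Gamma$ as the neighbor set of $j$. We assume $C_j>0$, and call $j$ a *hub* if $C_j\to\infty$. Since $1/3\le c_u<1$ for $d_u\ge2$, a hub is a trap whose number of non-leaf neighbors diverges. Put

$$
X_i=C_jt_i/N.
$$

The *profile* of a network is the empirical distribution of the pairs $(d_i,X_i)$, $i\ne j$, on $\mathbb N\times[0,\infty]$. Profiles are tight, so they have weakly convergent subsequences.

### 4.1 Two necessary conditions

Let the law of $(D,X)$ be a subsequential limit of profiles, so that $D$ has law $P$. By Eq. (7), only $o(N)$ nodes have $\psi_i>\varepsilon$, and $N^{-1}\sum_id_i(1-\psi_i)^2/X_i\le1$. Hence $(1-\varepsilon)^2\,\mathbb E\min(D/X,L)\le1$ for all $\varepsilon\in(0,1)$ and $L>0$. It follows that

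$$
\mathbb E[D/X]\le1. \tag{10}
$$

Next, let $F\ge0$ be Lipschitz on $[0,1]$. Put $F_i=F(X_i/(1+X_i))$ and $F_j=0$. Choose a spanning tree rooted at $j$, with parent map $p$. Then

$$
\sum_id_iF_i=\sum_{uv}(F_u+F_v)\ \ge\ \sum_i(F_i+F_{p(i)})\ \ge\ 2\sum_iF_i-\sum_i|F_i-F_{p(i)}|.
$$

Edges at $j$ contribute $O(d_j)$ to the last sum. On any other edge,

$$
\Big|\frac{X_u}{1+X_u}-\frac{X_v}{1+X_v}\Big|\le\frac{|X_u-X_v|}{\sqrt{X_uX_v}}=\frac{|t_u-t_v|}{\sqrt{t_ut_v}}.
$$

By Eq. (4) and Cauchy's inequality, these edges contribute $O(\sqrt{Nd_j})=o(N)$. Uniform integrability now gives $\mathbb E[(D-2)F(X/(1+X))]\ge0$ for every such $F$. Equivalently,

$$
\mathbb E[D\mid X]\ge2\quad\text{almost surely}. \tag{11}
$$

Our main result is that there are no further constraints.

*If $j$ is a hub, a law of $(D,X)$ with $D$ distributed according to $P$ is the limit of the profiles of some sequence of admissible networks if and only if it satisfies Eqs. (10) and (11).*

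The rest of this section proves sufficiency.

### 4.2 Construction of well-connected modules

Let $Q$ be a distribution on the positive integers with finite mean $\bar e>2$. Consider lists of positive degrees $e_1,\dots,e_n$ with even sum, whose empirical laws and means tend to $Q$ and $\bar e$.

*There is $g=g(Q)>0$ such that, for large $n$, some simple graph $H$ with these degrees has the following property. For every function $f$ there is a number $\bar f$ with*

$$
g\sum_{i\in H}e_i(f_i-\bar f)^2\le\mathcal E_H(f). \tag{12}
$$

In particular, $H$ is connected.

To prove this, choose $b\ge3$ with $Q(b)>0$, and $0<\eta<Q(b)$ with $\eta(b-2)<\bar e-2$. Then choose integers $\Lambda>2\bar e/\eta$ and $L\ge b$ such that

$$
\sum_{k>L}kQ(k)<\eta/2,\qquad \sum_{k\le L}(k-2)Q(k)>\eta(b-2). \tag{13}
$$

**Base graph.** Take an even number $n_0\sim\eta n$ of nodes of degree $b$, called base nodes. Friedman's theorem [16] says that a random simple $b$-regular graph has second adjacency eigenvalue at most $2\sqrt{b-1}+o(1)$ with probability tending to one. We may therefore place on the base nodes a $b$-regular graph $H_0$ whose Laplacian gap is at least $1/10$. Call the other nodes of degree at least two *guests*.

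**Leaves and parity.** Attach each leaf to a guest of degree at most $L$, giving a guest of degree $k$ at most $k-2$ leaves. The second inequality in Eq. (13) provides enough room. Every guest retains at least two free half-edges, and an even number of guests retain an odd number. Pair the latter and join each pair by an edge. Each guest $w$ now has $2s_w\ge2$ free half-edges, and $e_w\le Ls_w$.

**Insertion of guests.** We use the standard operation of pinching edges. Each edge of $H_0$ starts a *thread*. To insert $w$, select $s_w$ thread edges that have no endpoints in common and avoid the partner of $w$, if it has one. Replace each selected edge $uv$ by $uw$ and $wv$. This completes the degree of $w$, preserves all other degrees, and keeps the graph simple.

Insert the guests of degree above $L$ first. By Eq. (13), they need fewer than $n_0/4$ edges in total. A maximal matching of $H_0$ has at least $bn_0/(4b-2)>n_0/4$ edges, so it supplies them all.

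Insert the remaining guests one at a time, using distinct threads that have received fewer than $\Lambda$ insertions. There are at most $\frac12\sum_ie_i$ insertions in total, so at most $n_0/2$ threads ever become full. At least $n_0$ threads are thus available, and we take one candidate edge from each. At most $2L+1$ nodes must be avoided during the selection, and each meets $o(n)$ edges. A greedy selection therefore succeeds.

**Proof of Eq. (12).** Subtract from $f$ its mean over the base nodes. The threads are edge-disjoint walks of length at most $\Lambda+1$, so

$$
\sum_{\rm base}f_u^2\le10\,\mathcal E_{H_0}(f)\le10(\Lambda+1)\mathcal E_H(f).
$$

If a guest $w$ occurs on a thread starting at $u$, then $f_w^2\le2f_u^2+2\Lambda\,\mathcal E_{\rm thread}(f)$. Summing over all occurrences gives

$$
\sum_{\rm guests}s_wf_w^2\le2\Lambda b\sum_{\rm base}f_u^2+2\Lambda^2\mathcal E_H(f).
$$

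Finally, a leaf $\ell$ attached to $w$ satisfies $f_\ell^2\le2f_w^2+2(f_\ell-f_w)^2$. Together with $e_w\le Ls_w$, these estimates prove Eq. (12). The constant depends only on $b$, $L$ and $\Lambda$, hence only on $Q$.

### 4.3 Connection of the modules to the trap

A *step law* consists of a finite decomposition $P=\sum_ap_aP_a$ into distributions $P_a$ with means $m_a>2$ and weights $p_a>0$, together with numbers $x_a\in(0,\infty)$ satisfying

$$
\sum_ap_am_a/x_a=1. \tag{14}
$$

With probability $p_a$, it draws $D$ from $P_a$ and sets $X=x_a$. We now realize any step law.

Put $g=\min_ag(P_a)$ and fix $\varepsilon>0$. Choose $B\ge3$ with $P(B)>0$ and a depth $h\ge1$ such that, with $q=B-1$,

$$
\frac{q}{q-1}+\frac{q^{1-h}}{g}\le\frac{1+\varepsilon}{\kappa}. \tag{15}
$$

For finite $\Delta$ take $B=\Delta$, and otherwise take $B$ large. The order of choices matters here: $g$ does not depend on $B$ or $h$.

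Join $j$ to $\Gamma$. From each non-leaf $u\in\Gamma$ grow a tree of depth $h$, using nodes of degree $B$ outside $\Gamma\cup\{j\}$. The root $u$ has $d_u-1$ children, and every later node above depth $h$ has $q$ children. The nodes at depth $h$, called *terminals*, retain $q$ free half-edges. Since $\sum_{u\in\Gamma}d_u=o(N)$, the trees use only $o(N)$ nodes, so enough nodes of degree $B$ are available.

Divide the unused nodes into classes of sizes $\sim p_aN$ with limiting degree laws $P_a$. This is done by splitting the nodes of each degree proportionally, and the class means converge by uniform integrability. Assign whole trees to classes so that the sum $C^{(a)}$ of $c_u$ over the trees of class $a$ satisfies

$$
C^{(a)}=C_jp_am_a/x_a+O(1). \tag{16}
$$

This is possible by Eq. (14) and $c_u<1$.

If a class other than the first has an odd number of free half-edges, it contains an unused node or a tree with an odd number. Move that node or tree to the first class. The overall total is even, so all classes now have even totals, and Eq. (16) still holds.

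Complete each class by applying Sect. 4.2 to its unused nodes and terminals, giving the terminals degree $q$. The $o(N)$ terminals do not change the limiting law $P_a$, so Eq. (12) holds with our $g$. The resulting network is admissible.

Fix a class $a$. Let $H$ be its module, let $U_a$ be the union of $H$ with its trees, and put

$$
V=\sum_{i\in U_a}d_i\sim Np_am_a,\qquad \Phi=\sum_{i\in U_a}d_it_i.
$$

The set $U_a$ is a component of $G-j$. By Eq. (2), $\Phi$ is therefore the energy of $t$ on $U_a\cup\{j\}$. Let $\bar t$ be the number given by Eq. (12) for $f=t$.

By Eq. (12), $\mathcal E_H(t)\ge g\sum_w(t_w-\bar t)^2$, where $w$ runs over the terminals. This is the energy of resistors $1/g$ joining the terminals to a point at potential $\bar t$. The resistance from $j$ to that point through the tree at $u$ is

$$
\rho_u=1+\frac1{d_u-1}\Big(\sum_{r=0}^{h-1}q^{-r}+\frac{q^{1-h}}g\Big)\le\frac{1+\varepsilon}{c_u},
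$$

by Eq. (15). Dirichlet's principle then gives

$$
\Phi\ge C^{(a)}\bar t^{\,2}/(1+\varepsilon). \tag{17}
$$

We also need to control the deviations from $\bar t$. On $H$ we have $d_i\le2e_i$, so Eq. (12) applies. A non-terminal tree node $v$ has at least $d_v/2$ children, so

$$
d_v(t_v-\bar t)^2\le4\sum_{w\text{ child of }v}\big[(t_v-t_w)^2+(t_w-\bar t)^2\big].
$$

Iterating through the $h$ levels yields $\sum_{U_a}d_i(t_i-\bar t)^2\le\Theta\Phi$, with $\Theta$ independent of $N$. Hence

$$
\sum_{i\in U_a}d_i|t_i-\bar t|\le\sqrt{\Theta V\Phi}. \tag{18}
$$

Since $\Phi\le V|\bar t|+\sqrt{\Theta V\Phi}$, Eq. (17) gives

$$
\sqrt\Phi\le V\sqrt{(1+\varepsilon)/C^{(a)}}+\sqrt{\Theta V}.
$$

The last term is negligible because $C^{(a)}\le d_j=o(V)$. For the opposite direction, apply Eq. (8) to the subnetwork on $U_a\cup\{j\}$. Together these give

$$
1-o(1)\ \le\ \frac{C^{(a)}\Phi}{V^2}\ \le\ 1+\varepsilon+o(1).
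$$

In particular $\Phi/V\to\infty$, so the right side of Eq. (18) is $o(\Phi)$. Also, $V/C^{(a)}\sim x_aN/C_j$ by Eq. (16). We conclude that

$$
\limsup_{N\to\infty}\frac1N\sum_a\sum_{i\in U_a}d_i|X_i-x_a|\ \le\ \varepsilon\sum_ap_am_ax_a. \tag{19}
$$

The only nodes omitted are the $o(N)$ leaves in $\Gamma$, for which $t_i=1$. Letting $\varepsilon$ decrease slowly with $N$ realizes the step law, with convergence of both the uniform and the degree-weighted mean of $X_i$.

The condition $C_j\to\infty$ was needed only to make the $O(1)$ term in Eq. (16) negligible. With a single class that term is absent, and any trap is allowed.

### 4.4 Passage to general profiles

Let $(D,X)$ satisfy Eqs. (10) and (11). For $0<\varepsilon<1$, put $\beta=1+\varepsilon\langle d\rangle$ and modify the law in three steps.

1. Replace $X$ by $X'=\min\{\varepsilon\lceil X/\varepsilon\rceil,1/\varepsilon\}$. This takes finitely many positive values, with $\mathbb E[D/X']\le\beta$ and $\mathbb E[D\mid X']\ge2$.
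2. With probability $\varepsilon$, replace $D$ by an independent sample from $P$, and call the result $D'$. Then $D'$ has law $P$ and $\mathbb E[D'\mid X']>2$. Since $D\ge1$, we also have $\mathbb E[D'/X']\le\beta^2$. Multiply $X'$ by $\beta^2$.
3. Multiply all class weights by $1-\varepsilon$, and add a class of weight $\varepsilon$ with degree law $P$. Choose its value $x_0$ so that Eq. (14) holds. The old classes contribute at most $1-\varepsilon$ to that sum, so $0<x_0\le\langle d\rangle$.

The outcome is a step law that converges to the given law as $\varepsilon\to0$. Sect. 4.3 and a diagonal argument complete the proof of the main result.

For later use, the mean of the time coordinate under this step law is at most

$$
\beta^2(\mathbb EX+\varepsilon)+\varepsilon\langle d\rangle. \tag{20}
$$

## 5 Minimal average trapping times

**Stationary start.** Take the step law with one class and $x=\langle d\rangle$. Equations (8) and (19) show that, for any trap, the minimum over admissible networks is

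$$
\min\langle T_j\rangle_{\rm s}=(1+o(1))\frac{N\langle d\rangle}{C_j}. \tag{21}
$$

**Uniform start.** Let $k_*$ be the least $k\ge2$ with $\sum_{l\le k}(l-2)P(l)\ge0$. Define

$$
\chi(y)=\begin{cases}\sqrt2+\dfrac{y-2}{\sqrt2+\sqrt{k_*}},&y\le k_*,\\[2mm] \sqrt y,&y\ge k_*,\end{cases}
\qquad \alpha=\sum_kP(k)\chi(k).
$$

If $P(1)=0$, then $\alpha=\langle\sqrt d\rangle$. The function $\chi$ is concave, and $\chi(y)\le\sqrt y$ for $y\ge2$.

For any limiting profile put $Y=\mathbb E[D\mid X]$. Equations (10) and (11), with the inequalities of Cauchy and Jensen, give

$$
\mathbb EX\ \ge\ (\mathbb E\sqrt Y)^2\ \ge\ (\mathbb E\chi(Y))^2\ \ge\ \alpha^2. \tag{22}
$$

By Fatou's lemma, $\langle T_j\rangle_{\rm u}\ge(1-o(1))N\alpha^2/C_j$ for every trap.

To attain equality, pool all degrees below $k_*$ with just enough of degree $k_*$ to make the pooled mean equal to two. The pool is empty if $P(1)=0$. Set $Y=2$ on the pool, $Y=D$ elsewhere, and $X=\alpha\sqrt Y$. Then $\mathbb E[D\mid X]=Y\ge2$ and $\mathbb E\sqrt Y=\alpha$. Consequently $\mathbb E[D/X]=1$ and $\mathbb EX=\alpha^2$. Equations (19) and (20) now yield, for a hub,

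$$
\min\langle T_j\rangle_{\rm u}=(1+o(1))\frac{N\alpha^2}{C_j}. \tag{23}
$$

Unless $P$ is concentrated on a single degree, $Y$ is not constant and $\alpha^2<\langle d\rangle$. The square root has the same origin as in optimal replication for unstructured search [17].

**Structure of the optimum.** Suppose that $P(1)=0$ and that a sequence of networks attains Eq. (23). Equality in Eq. (22) forces $X=\alpha\sqrt D$. Hence, for fixed $L$ and apart from $o(N)$ exceptional nodes, an edge between unequal degrees at most $L$ contributes a positive constant to the second sum in Eq. (4). That sum is $o(N)$. By uniform integrability, all but $o(N)$ edges must join nodes of equal degree. Optimal networks for the uniform start are therefore perfectly assortative in the limit.

**Unprescribed neighbors.** If $\Gamma$ may also be chosen, the largest possible capacity is $(\kappa+o(1))d_j$, obtained by taking the nodes of highest degree. Equations (21) and (23) then hold with $C_j$ replaced by $\kappa d_j$, the latter for $d_j\to\infty$.

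For bounded degrees, the leading term of [5] thus improves by exactly $(\Delta-1)/(\Delta-2)$, the factor known from random regular graphs [11]. For unbounded $P$, the leading term $N\langle d\rangle/d_j$ is the true stationary minimum for every degree sequence considered here.

**Scale-free networks.** Let $P(d)\propto d^{-\gamma}$ for $d\ge d_0\ge2$, with $\gamma>2$, and let the trap have degree of order $N^{1/(\gamma-1)}$. Both minima scale as $N^{1-1/(\gamma-1)}$, as in [5,9,10], and their prefactors are now explicit.

Degree correlations at the trap enter only through the mean $\sigma$ of $1/d_u$ over its neighbors, since $C_j=(1-\sigma)d_j$. For example, if the neighbors follow the uncorrelated law $dP(d)/\langle d\rangle$, the stationary minimum exceeds the bound of [5] by the factor $\langle d\rangle/(\langle d\rangle-1)$.

In terms of the Hurwitz zeta function, the ratio of the two minima is

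$$
\frac{\min\langle T_j\rangle_{\rm u}}{\min\langle T_j\rangle_{\rm s}}\ \longrightarrow\
\frac{\zeta(\gamma-\frac12,d_0)^2}{\zeta(\gamma,d_0)\,\zeta(\gamma-1,d_0)}. \tag{24}
$$

This tends to $1-(2\gamma-3)^{-2}$ as $d_0\to\infty$, and to zero as $\gamma\downarrow2$. With freely chosen neighbors, the bound of [8] therefore fails even on sparse scale-free networks, by a factor that diverges as $\gamma\downarrow2$.

## 6 Conclusions

We strengthened the inverse-degree bound on the ATT to a bound on the harmonic mean of the MFPTs, and replaced the degree of the trap by a capacity determined by its neighbors. For hubs, this inequality and the connectivity condition (11) describe all attainable limiting profiles. They give the exact asymptotic minimum of the ATT for both customary starting distributions.

The inequalities of Sect. 3 hold for finite networks, while the constructions are asymptotic and require $\langle d\rangle>2$. Two cases are left open: sharpness when $\langle d\rangle=2$, and the uniform-start minimum when the trap is not a hub.
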